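\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\hA}{\hat{\mathsf{A}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\hM}{\hat{\mathsf{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mcb}{\mathcal{M}_{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hte}{\mathrm{ht}}
\newcommand{\rcp}{\mathrm{rcp}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}

\begin{document}

\title{Approximation properties and entropy of quantum crossed products: how much amenability is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

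\begin{abstract}
Skalski and Zacharias showed that crossed products by amenable discrete quantum groups factorise approximately through matrices over the coefficient algebra, and hence preserve approximation properties and entropy. We extend their permanence theorem to locally compact quantum groups, and show that for the OAP, the strong OAP and exactness the Haagerup--Kraus approximation property is enough. We prove that the entropy equality holds for all actions of a discrete quantum group exactly when that quantum group is exact. Finally we prove a converse with no Kac type assumption: a countable discrete quantum group is amenable if and only if all its crossed products admit such factorisations, if and only if its crossed products preserve the weak expectation property.
\end{abstract}

\maketitle

A reduced crossed product by an amenable group can be approximated by matrices over its coefficient algebra, and so inherits the approximation properties of that algebra (\cite{Vo}, \cite{NS}, \cite[Section 4.2]{BO}). A.\,Skalski and J.\,Zacharias carried this over to discrete quantum groups in \cite{SZ}. They proved that if an amenable discrete quantum group acts on a $C^*$-algebra $B$, then the crossed product is nuclear, is exact, or has the CBAP, the OAP or the strong OAP precisely when $B$ has the same property. For nuclear $B$ they also showed that a map commuting with the action has the same entropy as its canonical extension. The weak expectation property (WEP) was added to the list in \cite{BB}.

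This paper asks how much of the hypothesis is needed, and gives three answers. First, discreteness is not needed, and for three of the five properties amenability is not needed either. Crossed products by any locally compact quantum group with coamenable dual inherit all the properties above. Crossed products by any locally compact quantum group with the Haagerup--Kraus approximation property (AP) inherit the OAP, the strong OAP and exactness (Theorem \ref{perm}). No regularity is assumed. Secondly, the entropy equality holds for every action of every exact discrete quantum group on every $C^*$-algebra, and exactness is necessary (Theorem \ref{entropy}).

Thirdly, amenability is necessary for the factorisations of \cite{SZ} and for permanence of the WEP (Theorem \ref{converse}). For groups and in the Kac case one sees this from the trivial action on $\bc$ (\cite{La}, \cite{Ru}). That argument uses the trace, and its extension to all discrete quantum groups is left open in \cite{BB}. We use a different test action. It is obtained by lifting a strictly outer action on a factor, due to S.\,Vaes \cite{Va}, to a $C^*$-algebra with the WEP. We do not decide whether, outside the Kac case, permanence of nuclearity alone implies amenability.

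The closest earlier results are the following. For locally compact groups with the AP, permanence of the strong OAP is due to Y.\,Suzuki \cite{Su}, following \cite{HK}. For discrete quantum groups with the AP the case $B=\bc$ is in \cite{KR} and \cite{DKV}, and weak$^*$ crossed products by quantum groups with the AP are studied in \cite{CDK}. Nuclearity and exactness of quantum crossed products are treated under various amenability assumptions in \cite{BS}, \cite{VV} and \cite{QAP}. Entropy estimates for classical exact groups go back to \cite{BG} and \cite{Ge}.

Sections 1 and 2 fix the terminology for quantum groups and crossed products, and extend multipliers to the latter. Section 3 constructs two families of factorising maps. Section 4 deduces the permanence and entropy theorems, and Section 5 proves the converse.

\section*{General notations}

Inner products are linear in the second variable. We write $\omega_{\zeta,\zeta'}=\langle\zeta,\cdot\,\zeta'\rangle$ and $\omega_\zeta=\omega_{\zeta,\zeta}$, and for a functional $\nu$ we put $(\nu a)(y)=\nu(ay)$. The symbols $\ot$, $\wot$ and $\odot$ stand for the minimal, von Neumann algebraic and algebraic tensor products. The closed linear span of a set $X$ is $[X]$, and $M(C)$ is the multiplier algebra of $C$. `Completely positive and contractive' is shortened to ccp. Unless stated otherwise, limits of maps are pointwise limits in norm.

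\section{Quantum groups -- basic notations and definitions}

\subsection*{Locally compact quantum groups}

Let $\G=(\M,\Delta)$ be a locally compact quantum group \cite{KV}, acting on the GNS space $H$ of its left Haar weight. Let $W$ be its multiplicative unitary and put $\K=K(H)$. For $\nu\in\M_*$ and $\omega\in B(H)_*$ set
\[ \lambda(\nu)=(\nu\ot\id)(W),\qquad a_\omega=(\id\ot\omega)(W).\]
The $C^*$-algebras $\A=[a_\omega]$ and $\hA=[\lambda(\nu)]$ act nondegenerately on $H$, and $W\in M(\A\ot\hA)$. Both $\M=\A''$ and $\hM=\hA''$ are in standard form on $H$. For $x\in\hM$ put $\delta(x)=W(x\ot1)W^*$; this is the opposite of the dual coproduct. We have
\begin{equation}\label{pent}
\Delta(y)=W^*(1\ot y)W\quad(y\in\M),\qquad (\id\ot\delta)(W)=W_{12}W_{13}.
\end{equation}
Let $J$ be the modular conjugation of the left Haar weight. The anti-automorphism $j(T)=JT^*J$ of $B(H)$ maps $\M$ onto $\M'$. It maps $\hA$ onto itself, since there it is the unitary antipode.

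\subsection*{Multipliers, amenability and the AP}

Let $\Mcb$ be the space of those $a\in\M$ for which there is a normal completely bounded map $\Theta_a$ on $\hM$ with
\[ (\id\ot\Theta_a)(W)=(a\ot 1)W,\qquad\text{that is,}\qquad \Theta_a(\lambda(\nu))=\lambda(\nu a)\quad(\nu\in\M_*).\]
We norm it by $\|a\|_{cb}=\|\Theta_a\|_{cb}\geq\|a\|$. By \eqref{pent} each $a_\omega$ lies in $\Mcb$, with $\Theta_{a_\omega}=(\omega\ot\id)\delta$. Let $Q$ be the norm closure of the image of $\M_*$ in $\Mcb^*$.

We say that $\G$ has the \emph{AP} if there is a net $(\omega_i)$ in $B(H)_*$ with $q(a_{\omega_i})\to q(1)$ for all $q\in Q$. This is the definition of \cite{DKV}; to pass to the conventions used there, apply $a\mapsto R(a)^*$, where $R$ is the unitary antipode. Weakly amenable quantum groups have the AP. Among them are the duals of the free orthogonal and free unitary quantum groups \cite{DCFY}.

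We call $\G$ \emph{strongly amenable} if there are unit vectors $\zeta_i\in H$ with $a_{\omega_{\zeta_i}}\to1$ weak$^*$. We call it \emph{coamenable} if the convolution algebra $\M_*$ has an approximate identity consisting of states. Strong amenability is equivalent to coamenability of the dual \cite{BT}.

\subsection*{Discrete quantum groups}

The quantum group $\G$ is \emph{discrete} if $\hA$ is unital. In that case $\A=\bigoplus_{i\in I}M_{n_i}$ and $\M=\prod_{i\in I}M_{n_i}$. The minimal central projections $z_i$ have finite rank on $H$, and $(z_i\ot1)W\in z_i\M\odot\hA$. For a finite set $F\subset I$ we put $z_F=\sum_{i\in F}z_i$. The counit $\epsilon$ is one of the coordinates, so $\G$ is coamenable.

A discrete $\G$ is \emph{countable} if $I$ is countable, and \emph{exact} if $\hA$ is an exact $C^*$-algebra. It is \emph{amenable} if there is a state $m$ on $\M$ with
\[ m\big((\nu\ot\id)\Delta(y)\big)=\nu(1)m(y),\qquad y\in\M,\ \nu\in\M_*.\]
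R.\,Tomatsu proved that a discrete quantum group is amenable if and only if it is strongly amenable \cite{To}.

\section{Crossed products and their multipliers}

An \emph{action} of $\G$ on a $C^*$-algebra $B$ is an injective nondegenerate $^*$-homomorphism $\al:B\to M(\A\ot B)$ such that
\[ (\id\ot\al)\al=(\Delta\ot\id)\al,\qquad [\al(B)(\A\ot1)]=\A\ot B.\]
For discrete $\G$ and unital $B$ the second condition follows from the others \cite[Lemma 2.2]{SZ}. The \emph{reduced crossed product} is the $C^*$-algebra
\[ D=\hA\ltimes_\al B=[\al(B)(\hA\ot1)]\subset M(\K\ot B).\]
It satisfies $(\K\ot1)D\subset\K\ot B$, and both $\al(B)$ and $\hA\ot1$ sit nondegenerately in $M(D)$; see \cite[Section 2]{SZ}. The letter $D$ keeps this meaning throughout.

It follows that $W_{12}\in M(\K\ot D)$, and that
\[ \Pi:M(\K\ot B)\to M(\K\ot D),\qquad \Pi(T)=W_{12}\,(\id\ot\al)(T)\,W_{12}^*,\]
is an injective unital $^*$-homomorphism. By \eqref{pent} and the action equation,
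\begin{equation}\label{dual}
\Pi\big(\al(b)(x\ot1)\big)=(1\ot\al(b))(\delta(x)\ot1),\qquad b\in B,\ x\in\hA.
\end{equation}
So $\Pi|_D$ is the dual action. What we use is that it extends to all of $M(\K\ot B)$.

The next lemma adapts an argument from \cite{HK}.

\begin{lem}\label{mult}
For each $a\in\Mcb$ there is a map $T_a:D\to D$ with $\|T_a\|_{cb}\le\|a\|_{cb}$ and
\begin{equation}\label{Ta}
T_a\big(\al(b)(\lambda(\nu)\ot1)\big)=\al(b)(\lambda(\nu a)\ot1),\qquad b\in B,\ \nu\in\M_*.
\end{equation}
One has $T_{a_\omega}=(\omega\ot\id)\Pi|_D$. Moreover, if $C$ is a $C^*$-algebra, $d\in D\ot C$ and $\phi\in(D\ot C)^*$, then the functional
\[ q_{d,\phi}:a\mapsto\phi\big((T_a\ot\id)(d)\big)\]
belongs to $Q$.
\end{lem}

\begin{proof}
Represent $B$ faithfully and nondegenerately on a Hilbert space $L$. By \eqref{dual}, $\Pi(D)\subset\hM\wot B(H\ot L)$. By \eqref{pent}, the maps $(\Theta_a\ot\id)\delta$ and $\delta\Theta_a$, applied to the second leg of $W$, both give $(a\ot1\ot1)W_{12}W_{13}$. So they are equal, and
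\[ (\Theta_a\ot\id)\,\Pi\big(\al(b)(\lambda(\nu)\ot1)\big)=\Pi\big(\al(b)(\lambda(\nu a)\ot1)\big).\]
We may therefore put $T_a=\Pi^{-1}(\Theta_a\ot\id)\Pi$. The formula for $T_{a_\omega}$ follows from \eqref{dual}.

The functional $q_{d,\phi}$ is linear in $d$ and has norm at most $\|d\|\|\phi\|$. It is thus enough to treat $d=\al(b)(\lambda(\nu)\ot1)\ot c$. Define $\psi\in\hA^*$ by $\psi(x)=\phi(\al(b)(x\ot1)\ot c)$, and let $y=(\id\ot\psi)(W)\in M(\A)\subset\M$. Then $q_{d,\phi}(a)=\psi(\lambda(\nu a))=\nu(ay)$, which is a normal functional of $a$.
\end{proof}

Suppose now that $\G$ is discrete. A ccp map $\gamma:B\to B$ \emph{commutes with} $\al$ if $(\id\ot\gamma)\al=\al\gamma$. By \cite[Section 2]{SZ} it then has a ccp extension $\hat\gamma:D\to D$, given by
\[ \hat\gamma\big(\al(b)(x\ot1)\big)=\al(\gamma(b))(x\ot1).\]
Since $\delta(\hA)\subset\hA\ot\hA$ in the discrete case, \eqref{dual} gives
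\begin{equation}\label{equiv}
\Pi(D)\subset\hA\ot D,\qquad \Pi\circ\hat\gamma=(\id\ot\hat\gamma)\circ\Pi|_D.
\end{equation}

\section{Factorising maps on the crossed product}

For a finite rank projection $p\in B(H)$ consider the ccp map
\[ \Phi_p:D\to B(pH)\ot B,\qquad \Phi_p(d)=(p\ot1)d(p\ot1).\]
Identify $M(\K\ot D)$ with the adjointable operators on the Hilbert $D$-module $H\ot D$. For $\xi,\eta\in H\ot D$ put
\[ \Psi_{\xi,\eta}:M(\K\ot B)\to D,\qquad \Psi_{\xi,\eta}(T)=\langle\xi,\Pi(T)\eta\rangle.\]
Then $\|\Psi_{\xi,\eta}\|_{cb}\le\|\xi\|\|\eta\|$, and $\Psi_{\xi,\xi}$ is completely positive. The first result extends \cite[Theorem 3.1]{SZ}, where $\G$ is discrete and $\xi=\eta=\zeta\ot1$ with $\zeta$ finitely supported.

\begin{tw}\label{factor}
Let $\al$ be an action of a locally compact quantum group $\G$ on $B$.
\begin{enumerate}
\item[(i)] For $\xi,\eta\in H\ot D$, the maps $\Psi_{\xi,\eta}\circ\Phi_p$ converge to $\Psi_{\xi,\eta}|_D$ as $p$ increases to $1$.
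\item[(ii)] Let $\omega=\omega_{\zeta,\zeta'}$, and let $e$ run through a contractive approximate identity of $D$. Then $\Psi_{\zeta\ot e,\zeta'\ot e}|_D$ converges to $T_{a_\omega}$.
\end{enumerate}
\end{tw}

\begin{proof}
We have
\[ \Psi_{\xi,\eta}(\Phi_p(d))=\big\langle\Pi(p\ot1)\xi,\ \Pi(d)\,\Pi(p\ot1)\eta\big\rangle,\]
and $\Pi(p\ot1)=W_{12}(p\ot1)W_{12}^*$. The projections $p\ot1$ converge to $1$ pointwise in norm on $H\ot D$, and $W_{12}$ is a unitary on this module. This proves (i). By Lemma \ref{mult}, $\Psi_{\zeta\ot e,\zeta'\ot e}(d)=e^*T_{a_\omega}(d)e$, which proves (ii).
\end{proof}

For an exact discrete quantum group we cannot expect to return from matrices over $B$ to $D$ itself. We can, however, return to $B(H)\ot D$, with an error which is uniform along the orbits of all commuting maps. Write $\Phi_F=\Phi_{z_F}$.

\begin{tw}\label{exfactor}
Let $\al$ be an action of an exact discrete quantum group on $B$, let $\Omega\subset D$ be finite and let $\varepsilon>0$. There are a finite set $F\subset I$ and a ccp map $\Xi:B(z_FH)\ot B\to B(H)\ot D$ such that
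\begin{equation}\label{orbit}
\big\|\Xi\big((\id\ot\gamma)^k\Phi_F(d)\big)-\Pi(\hat\gamma^k(d))\big\|<\varepsilon
\end{equation}
for all $d\in\Omega$, all $k\ge0$ and all ccp maps $\gamma$ commuting with $\al$. Moreover $\Phi_F\circ\hat\gamma=(\id\ot\gamma)\circ\Phi_F$.
\end{tw}

\begin{proof}
The last assertion follows from
\[ \Phi_F(\al(b)(x\ot1))=(z_F\ot1)\al(b)(z_Fxz_F\ot1).\]

We next use an observation of N.\,Ozawa \cite{Oz00}. Put $c_F(x)=z_Fxz_F$. By exactness, the inclusion $\hA\subset B(H)$ is a limit of compositions $\psi\phi$ of ccp maps $\phi:\hA\to M_n$ and $\psi:M_n\to B(H)$. Extend $\phi$ to $B(H)$ and approximate the extension by normal ccp maps. This shows that $\phi$ may be taken normal, and then $\phi\circ c_F\to\phi$. Hence the inclusion is a limit of maps $\theta\circ c_F$ with $\theta:B(z_FH)\to B(H)$ ccp. As $\Pi(\Omega)\subset\hA\ot D$, we can choose $F$ and $\theta$ so that
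\begin{equation}\label{est}
\|(\theta c_F\ot\id)\Pi(d)-\Pi(d)\|<\varepsilon,\qquad d\in\Omega.
\end{equation}

The projection $z_F\ot1$ commutes with $W$. So $\Pi$ maps $B(z_FH)\ot B$ into $B(z_FH)\ot D$, and $\Pi\circ\Phi_F=(c_F\ot\id)\circ\Pi|_D$. Put $\Xi=(\theta\ot\id)\circ\Pi$. By \eqref{equiv}, the element whose norm appears in \eqref{orbit} equals
\[ (\theta c_F\ot\id)\Pi(\hat\gamma^k(d))-\Pi(\hat\gamma^k(d))
=(\id\ot\hat\gamma^k)\big((\theta c_F\ot\id)\Pi(d)-\Pi(d)\big).\]
Since $\hat\gamma^k$ is completely contractive, \eqref{est} finishes the proof.
\end{proof}

\section{Main theorems}\label{main}

We consider the five properties of \cite{SZ} together with the WEP. A general reference is \cite{BO}.
\begin{enumerate}
\item[1.] Nuclearity.
\item[2.] The CBAP, with Haagerup constant $\Lambda(B)$.
\item[3.] The strong OAP: there are bounded finite rank maps $\theta_i$ on $B$ with $\theta_i\ot\id\to\id$ on $B\ot B(\ell^2)$.
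\item[4.] Exactness: for every ideal $C_0$ of a $C^*$-algebra $C$, the kernel of $B\ot C\to B\ot(C/C_0)$ is $B\ot C_0$.
\item[5.] The OAP: as in 3, with $K(\ell^2)$ in place of $B(\ell^2)$.
\item[6.] The WEP: the inclusion $B\to B^{**}$ factorises by ccp maps through $B(L)$ for some Hilbert space $L$. Equivalently, it extends to a ccp map on every $C^*$-algebra containing $B$.
\end{enumerate}
Each of them passes from $B$ to $M_n(B)$. The following is standard.

\begin{propn}\label{app}
Suppose that the identity of a $C^*$-algebra $C$ is a limit of compositions of ccp maps $C\to C_i\to C$. If all the $C_i$ have one of the properties \textup{1} and \textup{3--6}, then so does $C$. Moreover $\Lambda(C)\le\sup_i\Lambda(C_i)$.
\end{propn}

For the first five properties see \cite[Proposition 4.1]{SZ}. For the WEP, each composition $C\to C_i\to C^{**}$ extends to a given algebra containing $C$, by Arveson's theorem. A point-weak$^*$ cluster point of these extensions extends the inclusion.

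\begin{tw}\label{perm}
Let $\al$ be an action of a locally compact quantum group $\G$ on a $C^*$-algebra $B$, and let $D=\hA\ltimes_\al B$.
\begin{enumerate}
\item[(a)] Suppose that $\G$ is strongly amenable, or more generally that
\begin{equation}\label{amact}
\id_D\ \text{is a limit of maps}\ \Psi_{\xi,\xi}|_D\ \text{with}\ \xi\in H\ot D,\ \|\xi\|\le1.
\end{equation}
Then each of the properties \textup{1--6} passes from $B$ to $D$, and $\Lambda(D)\le\Lambda(B)$.
\item[(b)] Suppose that $\G$ has the AP. Then the OAP, the strong OAP and exactness pass from $B$ to $D$.
\item[(c)] Suppose that $\G$ is coamenable, for instance discrete. Then each of the properties \textup{1--6} passes from $D$ to $B$, and $\Lambda(B)\le\Lambda(D)$.
\end{enumerate}
\end{tw}

\begin{proof}
(a) Let $\zeta_i$ be unit vectors such that $a_i=a_{\omega_{\zeta_i}}$ tends to $1$ weak$^*$. The $a_i$ are contractions, so they converge $^*$-strongly, and $\|\nu a_i-\nu\|\to0$ for all $\nu\in\M_*$. By \eqref{Ta} the contractions $T_{a_i}$ converge to $\id_D$. Theorem \ref{factor}(ii) now gives \eqref{amact}.

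Under \eqref{amact}, Theorem \ref{factor}(i) shows that $\id_D$ is a limit of ccp maps $D\to M_n(B)\to D$. Apply Proposition \ref{app}.

(b) Let $(\omega_i)$ be a net as in the definition of the AP. By Lemma \ref{mult}, for every $C^*$-algebra $C$,
\begin{equation}\label{weak}
(T_{a_{\omega_i}}\ot\id)(d)\to d\quad\text{weakly},\qquad d\in D\ot C.
\end{equation}
Since $\hM$ is in standard form, each $\omega_i$ may be taken to be a vector functional. By Theorem \ref{factor}, $T_{a_{\omega_i}}$ is then a limit of maps $\Psi_{\xi,\eta}\Phi_p$ whose completely bounded norms have a common bound, depending on $i$. This convergence therefore persists after tensoring with $\id_C$.

Assume that $B$ has the OAP and put $C=K(\ell^2)$, or that $B$ has the strong OAP and put $C=B(\ell^2)$. Give the completely bounded maps on $D$ the topology of pointwise norm convergence on $D\ot C$. Let $\mathcal F$ be the closure of the finite rank maps. The algebra $B(pH)\ot B$ has the same property as $B$, so $\Psi_{\xi,\eta}\Phi_p\in\mathcal F$. Hence $T_{a_{\omega_i}}\in\mathcal F$. For $d_1,\dots,d_n\in D\ot C$, the tuples
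\[ \big((T\ot\id)(d_1),\dots,(T\ot\id)(d_n)\big),\qquad T\in\mathcal F,\]
form a linear subspace of $(D\ot C)^n$. By \eqref{weak} its weak closure contains $(d_1,\dots,d_n)$, and hence so does its norm closure. Thus $\id_D\in\mathcal F$, as required.

Assume that $B$ is exact, and let $d$ lie in the kernel of $D\ot C\to D\ot(C/C_0)$. Then $(\Phi_p\ot\id)(d)\in B(pH)\ot B\ot C_0$ for all $p$. Hence $(T_{a_{\omega_i}}\ot\id)(d)\in D\ot C_0$, and \eqref{weak} gives $d\in D\ot C_0$.

(c) For $\nu\in\M_*$ put $\al_\nu=(\nu\ot\id)\al:B\to B$. The ranges of these maps span a dense subspace of $B$, and $\al_\mu\al_\nu=\al_{\nu*\mu}$. So if $(\mu_i)$ is an approximate identity of states in $\M_*$, then $\al_{\mu_i}\to\id_B$.

Write $\mu_i=\omega_\zeta$, and let $e$ run through a positive contractive approximate identity of $\hA$. Consider the ccp maps
\[ B\to D,\quad b\mapsto(e\ot1)\al(b)(e\ot1),\qquad\text{and}\qquad \omega_\zeta\ot\id:D\to B.\]
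Their composition is $\al_{\omega_{e\zeta}}$, which converges to $\al_{\mu_i}$. Apply Proposition \ref{app}.
\end{proof}

\begin{rem}
For discrete amenable $\G$, parts (a) and (c) give \cite[Theorem 4.4]{SZ} and the permanence theorem of \cite{BB}. Condition \eqref{amact} is modelled on the approximation property of Exel and Ng \cite{EN} for actions of groups, and depends on the action rather than on $\G$ alone. By (b) and (c), if a discrete quantum group has the AP, then $D$ has the OAP (or the strong OAP) if and only if $B$ does. In the Kac case this hypothesis is optimal, because the OAP of $\hA=\hA\ltimes\bc$ implies the AP \cite{KR}.
\end{rem}

We turn to entropy, in N.\,Brown's version \cite{Br} of Voiculescu's definition. Represent $B$ faithfully on a Hilbert space $L$. For a finite set $\Omega\subset B$ and $\varepsilon>0$, let $\rcp(\Omega,\varepsilon)$ be the least $r$ for which there are ccp maps $\phi:B\to M_r$ and $\psi:M_r\to B(L)$ with $\|\psi\phi(b)-b\|<\varepsilon$ for all $b\in\Omega$. If there is no such $r$, put $\rcp(\Omega,\varepsilon)=\infty$. By Arveson's theorem this number does not depend on the representation. For a ccp map $\gamma:B\to B$ put $\Omega^{(n)}=\bigcup_{k<n}\gamma^k(\Omega)$ and
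\[ \hte(\gamma)=\sup_{\Omega,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\rcp(\Omega^{(n)},\varepsilon).\]
For nuclear $B$ this is the entropy used in \cite{SZ}. If $B$ is not exact, then $\hte(\gamma)=\infty$ for every $\gamma$.

\begin{tw}\label{entropy}
For a discrete quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ is exact;
\item[(ii)] $\hte(\hat\gamma)=\hte(\gamma)$ for every action $\al$ of $\G$ on a $C^*$-algebra $B$ and every ccp map $\gamma:B\to B$ commuting with $\al$.
\end{enumerate}
\end{tw}

\begin{proof}
Assume (ii), and take $B=\bc$ and $\gamma=\id$. Then $\hte(\id_{\hA})=0$, so $\hA$ is exact.

Assume (i). The embedding $\al:B\to D$ intertwines $\gamma$ and $\hat\gamma$. Restricting approximating maps to $\al(B)$ gives $\hte(\gamma)\le\hte(\hat\gamma)$.

For the reverse inequality fix a finite set $\Omega\subset D$ and $\varepsilon>0$, and take $F$ and $\Xi$ from Theorem \ref{exfactor}. Identify $B(z_FH)$ with $M_m$, and let $\Sigma\subset B$ be the set of matrix entries of the elements of $\Phi_F(\Omega)$. Represent $B$ faithfully on $L$ and $D$ faithfully on $L'$. Extend $\Xi$ to a ccp map $\Xi':M_m\ot B(L)\to B(H\ot L')$.

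Suppose that $\phi:B\to M_r$ and $\psi:M_r\to B(L)$ are ccp, and that $\psi\phi$ approximates $\Sigma^{(n)}$ within $\varepsilon/m^2$. Then $\id_{M_m}\ot\psi\phi$ approximates the elements
\[ \Phi_F(\hat\gamma^k(d))=(\id\ot\gamma)^k\Phi_F(d),\qquad d\in\Omega,\ k<n,\]
within $\varepsilon$. By \eqref{orbit}, the composition of the ccp maps
\[ (\id\ot\phi)\circ\Phi_F:D\to M_{mr},\qquad \Xi'\circ(\id\ot\psi):M_{mr}\to B(H\ot L')\]
approximates the faithful representation $\Pi$ of $D$ within $2\varepsilon$ on $\Omega^{(n)}$. Hence
\[ \rcp(\Omega^{(n)},2\varepsilon)\le m\cdot\rcp(\Sigma^{(n)},\varepsilon/m^2).\]
Neither $m$ nor $\Sigma$ depends on $n$, so $\hte(\hat\gamma)\le\hte(\gamma)$.
\end{proof}

\begin{rem}
By the stabilisation trick of \cite[Section 5]{SZ}, a twisted crossed product of $B$ by a discrete quantum group is stably isomorphic to an ordinary crossed product of $B\ot\K$. The isomorphism respects commuting nondegenerate $^*$-homomorphisms. Theorem \ref{perm}(b), and Theorem \ref{entropy} for such maps, therefore hold also for cocycle actions of discrete quantum groups.
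\end{rem}

\section{Necessity of amenability}

In this section $\G$ is a countable discrete quantum group, not assumed to be of Kac type. We first extract an invariant mean from the WEP of a crossed product which has a strictly outer representation. We then construct an action on an algebra with the WEP admitting such a representation, and finally state the converse theorem.

For a unital $C^*$-algebra $C$ write
\[ \ell^\infty(C)=\prod_{i\in I}M_{n_i}\ot C=M(\A\ot C).\]
If $C$ is a von Neumann algebra, this is $\M\wot C$. We use two results of E.\,Kirchberg (\cite{Ki}, see also \cite{Oz04} and \cite[Chapter 13]{BO}). The first is that an $\ell^\infty$-product of $C^*$-algebras with the WEP has the WEP. The second is that $C$ has the WEP if and only if the maximal and minimal norms agree on $C\odot C^*(\mathbb F_\infty)$.

\subsection*{Strictly outer actions and invariant means}

S.\,Vaes proved that every second countable locally compact quantum group acts strictly outerly on a free Araki--Woods factor with separable predual \cite{Va}. A.\,Nou proved that these factors are quotients of $C^*$-algebras with the WEP \cite{No}. Adjoining a unit preserves the WEP, so we have the following.

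\begin{tw}[\cite{Va}, \cite{No}]\label{outer}
There exist a factor $N$ with separable predual, a unital $C^*$-algebra $C$ with the WEP, a surjective $^*$-homomorphism $q:C\to N$, and an injective normal unital $^*$-homomorphism $\beta:N\to\M\wot N$ with $(\id\ot\beta)\beta=(\Delta\ot\id)\beta$, such that the von Neumann algebra $\mathcal N=(\beta(N)\cup\hM\ot1)''$ satisfies
\[ \mathcal N\cap\beta(N)'=\bc1.\]
\end{tw}

We fix these objects. The way a mean is produced in the next lemma is close to arguments in \cite{Va} and \cite{SV}.

\begin{lem}\label{mean}
Let $\al$ be an action of $\G$ on a unital $C^*$-algebra $B$. Let $\pi:B\to N$ be a unital $^*$-homomorphism with weak$^*$ dense range such that $(\id\ot\pi)\al=\beta\pi$. If $D=\hA\ltimes_\al B$ has the WEP, then $\G$ is amenable.
\end{lem}

\begin{proof}
The map $\id\ot\pi$ gives a unital $^*$-homomorphism $\rho:D\to\mathcal N$ with
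\[ \rho\big(\al(b)(x\ot1)\big)=\beta(\pi(b))(x\ot1).\]
By the WEP there is a ccp map $M(\K\ot B)\to D^{**}$ extending the inclusion of $D$. Composing it with the normal extension of $\rho$, we obtain a unital completely positive map $E:M(\K\ot B)\to\mathcal N$ which extends $\rho$. The algebra $D$ lies in the multiplicative domain of $E$.

For $T\in B(H)$ put $E'(T)=E(j(T)\ot1)$. If $y\in\M$, then $j(y)\in\M'$, so $j(y)\ot1$ commutes with $\al(B)$. Hence $E'(y)$ commutes with $\beta(\pi(B))$, and by density with $\beta(N)$. Theorem \ref{outer} gives $E'(y)=m(y)1$ for a state $m$ on $\M$.

Since $j(\hA)=\hA$, for $u,v\in\hA$ and $y\in\M$ we have
\begin{equation}\label{bimod}
E'(u^*yv)=(j(v)\ot1)\,E'(y)\,(j(u^*)\ot1)=m(y)\,j(u^*v)\ot1.
\end{equation}
Let $\nu\in\M_*$ be supported on some $z_F$. Write $(z_F\ot1)W=\sum_kf_k\ot u_k$, a finite sum with $f_k\in z_F\M$ and $u_k\in\hA$. By \eqref{pent} and unitarity of $W$,
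\[ (\nu\ot\id)\Delta(y)=\sum_{k,l}\nu(f_k^*f_l)\,u_k^*yu_l,\qquad \sum_{k,l}\nu(f_k^*f_l)\,u_k^*u_l=\nu(1)1.\]
Applying $E'$ to the first formula and using \eqref{bimod}, we get $m((\nu\ot\id)\Delta(y))=\nu(1)m(y)$. Such functionals $\nu$ are norm dense in $\M_*$, so $\G$ is amenable.
\end{proof}

\subsection*{An equivariant cover with the weak expectation property}

There is no reason for $\G$ to act on $C$. We therefore replace $q$ by an equivariant cover.

\begin{lem}\label{cover}
There exist a separable unital $C^*$-algebra $B$ with the WEP, an action $\al$ of $\G$ on $B$, and a unital $^*$-homomorphism $\pi:B\to N$ with weak$^*$ dense range such that $(\id\ot\pi)\al=\beta\pi$.
\end{lem}

\begin{proof}
\emph{Step 1: the action.} Let $P=\ell^\infty(C)$. The map $\tilde q=\id\ot q:P\to\ell^\infty(N)$ is surjective. Put
\[ B_1=\tilde q^{-1}(\beta(N)),\qquad \pi=\beta^{-1}\circ\tilde q:B_1\to N.\]
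Then $\pi$ is surjective, and its kernel $P_0=\ker\tilde q$ is an ideal of $P$, not only of $B_1$. The action equation and injectivity of $\beta$ give $(\epsilon\ot\id)\beta=\id$. Therefore
\begin{equation}\label{counit}
\pi=q\circ(\epsilon\ot\id)|_{B_1}.
\end{equation}

The coproduct gives a unital $^*$-homomorphism
\[ \al=\Delta\ot\id:\ P\to\prod_{i,i'\in I}M_{n_i}\ot M_{n_{i'}}\ot C=\ell^\infty(P).\]
It is injective because $\Delta$ has a counit, and it satisfies the action equation by coassociativity. For $b\in B_1$,
\[ (\id\ot\tilde q)\al(b)=(\Delta\ot\id)\beta(\pi(b))=(\id\ot\beta)\beta(\pi(b)).\]
This shows that all matrix entries of $\al(b)$ lie in $B_1$, and that $(\id\ot\pi)\al=\beta\pi$. So $\al$ restricts to an action on $B_1$, and $\pi$ is equivariant.

\emph{Step 2: $B_1$ has the WEP.} Let $z$ be the unit of $P_0^{**}$. It is a central projection of $P^{**}$, and $zP^{**}=P_0^{**}$. We have $B_1^{**}=P_0^{**}\oplus N^{**}$, and the canonical inclusion of $B_1$ is $b\mapsto(zb,\pi(b))$. Using \eqref{counit}, its two coordinates can be written as
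\[ B_1\subset P\longrightarrow P^{**}\xrightarrow{\ z\,\cdot\ }P_0^{**},\qquad
B_1\xrightarrow{\ \epsilon\ot\id\ }C\longrightarrow C^{**}\xrightarrow{\ q^{**}\ }N^{**}.\]
The algebra $C$ has the WEP, and so does the product $P$. Each coordinate therefore factorises by ccp maps through some $B(L)$. By Arveson's theorem both extend to any $C^*$-algebra containing $B_1$, so $B_1$ has the WEP.

\emph{Step 3: a separable subalgebra.} Every separable $C^*$-subalgebra $S\subset B_1$ is contained in a separable invariant one. Indeed, take the $C^*$-algebra generated by the matrix entries of the elements of $\al(S)$. It contains $S$ because of the counit, it is invariant by the action equation, and it is separable because $I$ is countable.

Put $U=C^*(\mathbb F_\infty)$. The maximal tensor product commutes with inductive limits. So the maximal norm of an element of $B_1\odot U$ is the infimum of its norms in $S\ot_{\max}U$ over separable $S$. By Step 2 this infimum is the minimal norm. We can thus choose separable unital invariant subalgebras $S_1\subset S_2\subset\cdots$ of $B_1$ with two properties:
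\begin{itemize}
\item $\pi(S_1)$ is weak$^*$ dense in $N$;
\item on $S_n\odot U$, the norm of $S_{n+1}\ot_{\max}U$ is the minimal norm.
\end{itemize}
For the second property it suffices to treat a countable set which is dense in $S_n\odot U$ for the projective norm. Let $B$ be the closure of $\bigcup_nS_n$. It is separable, unital and invariant, and $B\ot_{\max}U=B\ot U$. Hence it has the WEP.
\end{proof}

\subsection*{Characterisation of amenability}

\begin{tw}\label{converse}
For a countable discrete quantum group $\G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ is amenable;
\item[(ii)] for every action $\al$ of $\G$ on a $C^*$-algebra $B$, the identity of $\hA\ltimes_\al B$ is a limit of compositions of ccp maps
\[ \hA\ltimes_\al B\to M_n(B)\to\hA\ltimes_\al B;\]
\item[(iii)] $\hA\ltimes_\al B$ has the WEP for every action $\al$ on a $C^*$-algebra $B$ with the WEP;
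\item[(iv)] $\hA\ltimes_\al B$ has the WEP for every action $\al$ on a separable unital $C^*$-algebra $B$ with the WEP.
\end{enumerate}
\end{tw}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is that of \cite{SZ}; it also follows from Tomatsu's theorem and the proof of Theorem \ref{perm}(a). Proposition \ref{app} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial. If (iv) holds, then the crossed product by the action of Lemma \ref{cover} has the WEP, and Lemma \ref{mean} gives (i).
\end{proof}

The maps in (ii) are not required to be equivariant, to be $B$-bimodule maps, or to depend naturally on $B$. So amenability is necessary for any approximation of the kind constructed in \cite{SZ}, not only for the particular maps used there.

\begin{rem}
For countable discrete quantum groups, Theorems \ref{entropy} and \ref{converse} determine exactly when entropy and the WEP are preserved, with no Kac assumption. The corresponding converses for nuclearity and for the OAP hold in the Kac case by \cite{Ru} and \cite{KR}, and we have not proved them in general. For nuclearity, Lemma \ref{mean} would apply if $\G$ had a strictly outer action on a factor which is the weak closure of an invariant nuclear $C^*$-subalgebra. Such a factor must be injective, whereas the factor of Theorem \ref{outer} is not.
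\end{rem}

\end{document}
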